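\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\confs}{\mathrm{Conf}(\mathbb{S}^n)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\title[Conformal upper bounds for means of eigenvalues]{Conformal upper bounds for the harmonic and geometric means of Neumann eigenvalues}
\author{Claude}
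\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact $m$-manifold, with or without boundary, we show that the conformal volume bound of Li--Yau and El Soufi--Ilias for the first eigenvalue also holds for the harmonic mean of the first $m+1$ nonzero eigenvalues and for the geometric mean of the first $m$. For $m\ge 80$ it holds for the geometric mean of the first $m+1$.
The first $k$ eigenvalues may be skipped if the conformal volume is multiplied by $2^k$.
For surfaces we prove a stronger bound in terms of the area of an ellipsoid, which is attained by a two-parameter family of metrics on the sphere.
We also extend Reilly's inequality in space forms to $m+1$ eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}
A sharp upper bound for the first eigenvalue of the Laplacian is usually attained at a metric for which this eigenvalue is multiple, so one may hope that the same bound controls a mean of several eigenvalues.
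For the bound by the conformal volume, this paper asks how many eigenvalues can be included, and which mean can be used.

\subsection{Conformal upper bounds for Neumann eigenvalues}
Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $m\ge2$ with smooth, possibly empty, boundary. Its volume is $V(M,g)$, and
\[
0=\la_0<\la_1\le\la_2\le\cdots
\]
is the spectrum of its Laplacian, under the Neumann condition when there is a boundary.
We write $h_1$ for the metric of the unit sphere $\Sp^n$, and $\confs$ for its full conformal group.
By a \emph{conformal map} $\phi:M\to\Sp^n$ we mean a smooth map with $\phi^*h_1=fg$, where $f$ has at most finitely many zeros.

\begin{defn}[\cite{LY82}]
The $n$-conformal volumes of a conformal map $\phi$ and of $M$ are
\[
V_c(M,n,\phi)=\sup_{\gamma\in\confs}V\bigl(M,(\gamma\circ\phi)^*h_1\bigr),\qquad
V_c(M,n)=\inf_\phi V_c(M,n,\phi).
\]
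\end{defn}

We fix any $n$ for which such maps exist. Our arguments treat one map at a time, so they apply equally if only immersions are admitted. Put
\[
\Lambda_k=m\Bigl(\frac{2^k\,V_c(M,n)}{V(M,g)}\Bigr)^{2/m},\qquad k=0,1,2,\dots
\]

\begin{thm}[Li--Yau \cite{LY82}, El Soufi--Ilias \cite{ESI86}]\label{thm-LY}
We have $\la_1\le\Lambda_0$. For closed $M$, equality holds exactly when a constant multiple of $g$ is induced by a minimal immersion into $\Sp^n$ by first eigenfunctions.
\end{thm}

The harmonic and geometric means of positive numbers are denoted by
\[
\fH(a_1,\dots,a_l)=\frac{l}{a_1^{-1}+\dots+a_l^{-1}},\qquad
\fG(a_1,\dots,a_l)=(a_1\cdots a_l)^{1/l}.
\]
Chen strengthened Theorem \ref{thm-LY} as follows.

\begin{thm}[Chen \cite{Che22}]\label{thm-Chen}
We have $\fH(\la_1,\dots,\la_m)\le\Lambda_0$.
\end{thm}

The inequalities of Hersch \cite{Her70} and Yang--Yau \cite{YY80} for orientable surfaces contain three eigenvalues, which suggests that one more term should be possible.
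Wang and Zeng \cite[Theorem 1.1 and Remark 1.2]{WZ26b} recently proved, for closed $M$, that
\begin{equation}\label{eq-WZ}
\fH(\la_1,\dots,\la_{m+1})\le m\Bigl(\frac{\mathcal W_c(M,n)}{V(M,g)}\Bigr)^{2/m}.
\end{equation}
Here $\mathcal W_c$ is defined like $V_c$, with $\int(1+|\mathbf H|^2)$ in place of the volume of an immersion. Thus $\mathcal W_c\ge V_c$. Their work shows that the two agree in the conformal class of a minimal immersion by first eigenfunctions.
They also show that the version with $n+1$ eigenvalues, conjectured by Eddaoudi \cite{Edd25}, is false.

For higher eigenvalues of closed manifolds, Eddaoudi and Girouard \cite{EG25} bounded $\la_2$ by $\Lambda_1$, extending results of Nadirashvili \cite{Nad02}, Kim \cite{Kim22} and Karpukhin--Stern \cite{KS24}. Related reciprocal sums on spheres and orientable surfaces are estimated in \cite{Edd25}.
Kokarev \cite{Kok20} proved that $\la_k\le C(n,m)k^{2/m}\Lambda_0$.

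Our main result is the following.

\begin{thm}\label{thm-main}
Let $(M,g)$ be a compact Riemannian manifold of dimension $m\ge 2$, possibly with boundary. For every integer $k\ge0$,
\begin{align}
\fH(\la_{k+1},\dots,\la_{k+m+1})&\le\Lambda_k,\label{eq-H}\\
\fG(\la_{k+1},\dots,\la_{k+m})&\le\Lambda_k.\label{eq-G}
\end{align}
If $m\ge80$, then moreover
\begin{equation}\label{eq-GG}
\fG(\la_{k+1},\dots,\la_{k+m+1})\le\Lambda_k.
\end{equation}
In each of these inequalities, equality holds if and only if $\la_{k+1}=\Lambda_k$. In particular, for $k=0$ the equality cases are those of Theorem \ref{thm-LY}.
\end{thm}

For $k=0$, each of the three inequalities improves Theorem \ref{thm-Chen}.
Inequality \eqref{eq-H} removes the mean curvature from \eqref{eq-WZ} and allows a boundary.
The numerical inequalities \eqref{eq-H} and \eqref{eq-G} are independent, and \eqref{eq-GG} implies both.

\begin{rem}
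The round sphere has $\la_1=\dots=\la_{m+1}=\Lambda_0<\la_{m+2}$. So for $k=0$ the constant is sharp, and no further eigenvalue can be added to \eqref{eq-H} or \eqref{eq-GG}.
The constant is also sharp for $k=1$, since $\la_2/\Lambda_1$ comes arbitrarily close to $1$ in the round conformal class \cite{CE03}.
We do not claim sharpness for $k\ge2$. Our constant is independent of $n$, but Kokarev's bound is better for large $k$.

Some restriction on the dimension is needed in \eqref{eq-GG}, because it fails for $m=2$ (see Sect.~\ref{sec-sharp}). The value $80$ is not optimized, and we do not determine the least possible one.
\end{rem}

If a closed manifold $(M,g_0)$ is minimally and isometrically immersed in $\Sp^n$, then $V_c(M,n)\le V(M,g_0)$ by \cite[Theorem 1.1]{ESI86}. This gives the next corollary, which does not follow from \eqref{eq-WZ} even for the round sphere.

\begin{cor}
Let $(M,g_0)$ be a closed minimal submanifold of $\Sp^n$, and let $g$ be conformal to $g_0$ with the same volume. Then $\la_1(g)\cdots\la_m(g)\le m^m$. If $m\ge80$, then $\la_1(g)\cdots\la_{m+1}(g)\le m^{m+1}$.
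\end{cor}

\subsection{Conformal upper bounds for surfaces}
In dimension two we can do better. Define a mean of three positive numbers by
\[
\fE(a_1,a_2,a_3)=\frac{4\pi}{\operatorname{Area}\{y\in\R^3: a_1y_1^2+a_2y_2^2+a_3y_3^2=1\}}.
\]
The area in the denominator is $(a_1a_2a_3)^{-1/2}\int_{\Sp^2}(\sum a_Ax_A^2)^{1/2}$. For $a_1\le a_2\le a_3$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq-means}
\fE(a_1,a_2,a_3)\ge\Bigl(\frac{3a_1a_2a_3}{a_1+a_2+a_3}\Bigr)^{1/2}\ge\max\{\fH(a_1,a_2,a_3),\fG(a_1,a_2)\},
\end{equation}
and the first inequality is strict unless $a_1=a_3$.

\begin{thm}\label{thm-surf}
Let $(M,g)$ be a compact surface, not necessarily orientable, and let $k\ge0$. Then
\begin{equation}\label{eq-E}
\fE(\la_{k+1},\la_{k+2},\la_{k+3})\,V(M,g)\le2^{k+1}V_c(M,n).
\end{equation}
If $\partial M\neq\emptyset$, the Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ satisfy
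\begin{equation}\label{eq-ES}
\fE(\sigma_{k+1},\sigma_{k+2},\sigma_{k+3})\,V(\partial M)\le2^{k+1}V_c(M,n).
\end{equation}
Whenever $0<a_1\le a_2\le a_3$ and $a_3/a_1$ is sufficiently close to $1$, there is a smooth metric on $\Sp^2$ with $(\la_1,\la_2,\la_3)=(a_1,a_2,a_3)$ for which \eqref{eq-E} is an equality with $k=0$.
\end{thm}

A closed orientable surface is a conformal branched cover of $\Sp^2$ of degree at most $\lfloor(\genus(M)+3)/2\rfloor$ (see \cite{ESI84}). Hence the inequalities of Hersch and Yang--Yau improve as follows.

\begin{cor}\label{cor-genus}
On a closed orientable surface,
\[
\fE(\la_1,\la_2,\la_3)\,V(M,g)\le8\pi\Bigl\lfloor\frac{\genus(M)+3}{2}\Bigr\rfloor.
\]
\end{cor}

On $\Sp^2$ with area $4\pi$, Wang and Zeng \cite{WZ26a} obtained quadratic remainders in Hersch's inequality, such as $\sum_{i=1}^3\la_i^{-1}\ge\frac32+\frac9{160}(\la_1-2)^2$.
Corollary \ref{cor-genus} gives the exact optimal bound for all ratios $\la_1:\la_2:\la_3$ near $1:1:1$.
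Ellipsoids appeared earlier in the work of Petrides \cite{Pet23}, as the targets of the minimal immersions associated with critical metrics for combinations of eigenvalues. Our extremal metrics are of this kind.

\subsection{Reilly inequalities in space forms}
Let $\R^n(c)$, $c\in\{-1,0,1\}$, be the simply connected space form of curvature $c$, and let $M$ be a closed submanifold with mean curvature vector $\mathbf H$. Reilly \cite{Rei77} and El Soufi--Ilias \cite{ESI92} proved that
\begin{equation}\label{eq-Rei0}
\la_1\le\frac m{V(M,g)}\int_M(c+|\mathbf H|^2),
\end{equation}
and Chen \cite{Che22} replaced $\la_1$ by $\fH(\la_1,\dots,\la_m)$. We add one more eigenvalue. Geodesic spheres show that no more can be added.

\begin{thm}\label{thm-Rei}
Every closed submanifold of $\R^n(c)$ of dimension $m\ge2$ satisfies
\begin{equation}\label{eq-Rei}
\fH(\la_1,\dots,\la_{m+1})\le\frac m{V(M,g)}\int_M(c+|\mathbf H|^2).
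\end{equation}
Equality holds if and only if it holds in \eqref{eq-Rei0}.
\end{thm}

The test functions in \cite{Che22,WZ26b} are linear functions of a conformal map. We allow nonlinear ones, chosen according to the eigenvalues, and we control their energy by using the volume bound at many conformal transformations at once.
Sect.~\ref{sec-pre} develops these tools.
Sect.~\ref{sec-N} proves Theorem \ref{thm-main}, except for \eqref{eq-H} with $m=2$, which follows from Theorem \ref{thm-surf} and \eqref{eq-means}.
Theorems \ref{thm-surf} and \ref{thm-Rei} are proved in Sect.~\ref{sec-S} and Sect.~\ref{sec-R}.

\section{Preliminaries}\label{sec-pre}
Fix a conformal map $\phi:M\to\Sp^n$. We abbreviate
\[
N=m+1,\qquad V=V(M,g),\qquad \mathcal V_k=2^kV_c(M,n,\phi).
\]
The index $A$ runs from $1$ to $n+1$ unless stated otherwise. We regard $\Sp^m$ as the unit sphere in the first $N$ coordinates, and write $d\omega_l$ for the uniform probability measure on $\Sp^l$.

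\subsection{Test functions}
A Lipschitz map $\Phi:M\to\Sp^n$ is a \emph{$k$-folding} of $\phi$ if $M$ can be divided into at most $2^k$ Borel sets, on each of which $\Phi=\gamma\circ\phi$ for some $\gamma\in\confs$.
Then $\Phi^*h_1=fg$ almost everywhere, with $f>0$, and we put $d\tilde v=f^{m/2}dv_g$. Adding the contributions of the pieces gives
\begin{equation}\label{eq-vol}
V\bigl(M,(\gamma\circ\Phi)^*h_1\bigr)\le\mathcal V_k\qquad\text{for all }\gamma\in\confs.
\end{equation}

Let $\Sigma=\{\pm1\}^{n+1}$ act on $\R^{n+1}$ by changing the signs of coordinates. A smooth map $G:\Sp^n\to\R^{n+1}$ is \emph{admissible} if it commutes with $\Sigma$ and $\langle G(x),x\rangle>0$ for all $x$.

\begin{lem}\label{lem-top}
Let $\mu$ be a nonzero finite Borel measure on $M$ without atoms. Let $u_0=1$ and $u_1,u_2,\ldots\in L^2(\mu)$. For every admissible $G$ and every $k\ge0$, there is a $k$-folding $\Phi$ of $\phi$ such that
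\[
\int_MG^A(\Phi)\,u_B\,d\mu=0\qquad\text{whenever }0\le B<k+A.
\]
\end{lem}

For $G(x)=x$ and $k=0$, this is Hersch's normalization followed by the QR-decomposition used in \cite{Che22}.
Folding once across a cap goes back to \cite{Nad02,GNP09}; see also \cite{Pet14,KS24,Kim22,EG25} for the accompanying degree arguments.
The count of zeros below is a variant of the Borsuk--Ulam theorem for Stiefel manifolds (cf.\ \cite{FH88}).

\begin{proof}
\emph{Step 1: one fold.}
Let $E$ be a Euclidean space of dimension $n+1$ with unit sphere $S(E)$, and let $e$ be a unit vector orthogonal to $E$.
Given a line $L\subset E\oplus\R e$, choose a unit vector $b=b'+te\in L$ with $b'\in E$ and $t\ge0$.
Let $F_b:S(E)\to S(E)$ fix the points with $\langle x,b'\rangle+t\ge0$, and act on the remaining points, if any, by inversion in the hypersphere $\langle x,b'\rangle+t=0$.
The reflection $R_b$ in $(b+e)^\perp$ sends $e$ to $-b$, hence $E$ to $L^\perp$. Set
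\[
T_L=R_b\circ F_b:S(E)\to S(L^\perp).
\]
If $t=0$, then $T_L(x)=x-\langle x,b\rangle b-|\langle x,b\rangle|e$, which is even in $b$. So $T_L$ depends only on $L$.
It is Lipschitz, at most two-to-one, and M\"obius on each of at most two pieces.
Also, $T_L(x)$ is jointly continuous in $(L,x)$ except where $t=|b'|$ and $x=-b'/|b'|$. For a given $L$, this excludes at most one $x$.

\emph{Step 2: the parameter space.}
Let $e_1,\dots,e_{n+1+k}$ be the standard basis of $\R^{n+1+k}$. Let $Y$ be the set of tuples
\[
y=(L_1,\dots,L_k,v_1,\dots,v_{n+1})
\]
of lines $L_j\subset\R^{n+1+j}$ and unit vectors $v_A\in\R^{n+1+k}$, all mutually orthogonal.
Let $E_j$ be the orthogonal complement of $L_1\oplus\dots\oplus L_j$ in $\R^{n+1+j}$.
Then $L_j$ is an arbitrary line in $E_{j-1}\oplus\R e_{n+1+j}$, its complement there is $E_j$, and $(v_A)$ is an arbitrary orthonormal basis of $E_k$.
Thus $Y$ is a closed manifold of dimension $k(n+1)+n(n+1)/2$. Define $\Psi_y:\Sp^n\to\Sp^n$ by
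\[
\Psi_y^A(x)=\langle T_{L_k}\circ\dots\circ T_{L_1}(x),v_A\rangle.
\]
For $a$ in the open unit ball $B^{n+1}$, consider the conformal transformation
\[
\gamma_a(x)=a+\frac{1-|a|^2}{|x+a|^2}(x+a).
\]
Then $\gamma_a\circ\Psi_y\circ\phi$ is a $k$-folding of $\phi$. For $|a|=1$ set $\gamma_a\equiv a$. On $Y\times\overline B{}^{n+1}$ define
\[
s_A(y,a)=\Bigl(\int_MG^A(\gamma_a\circ\Psi_y\circ\phi)\,u_B\,d\mu\Bigr)_{0\le B<k+A}\in\R^{k+A}.
\]
At a given $(y,a)$, the map $(y,a,x)\mapsto\gamma_a(\Psi_y(x))$ is jointly continuous for all but finitely many $x$. The fibres of $\phi$ are countable, hence $\mu$-null. So $s_A$ is continuous by dominated convergence.

An element $\varepsilon\in\Sigma$ acts by $v_A\mapsto\varepsilon_Av_A$ and $a_A\mapsto\varepsilon_Aa_A$. This action is free, and it multiplies $s_A$ by $\varepsilon_A$.
Hence $s=(s_A)$ is a section of a vector bundle over the compact manifold $X=(Y\times\overline B{}^{n+1})/\Sigma$. The rank of this bundle is $\sum_A(k+A)=\dim X$.
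On $\partial X$, the components with $B=0$ satisfy
\begin{equation}\label{eq-bdry}
\sum_Aa_As_{A,0}=\mu(M)\langle G(a),a\rangle>0.
\end{equation}

\emph{Step 3: counting zeros.}
Another section of the same bundle is given by
\[
s'_A=\bigl(a_A;\ \langle v_A,e_1\rangle,\dots,\langle v_A,e_{A-1}\rangle;\ \langle v_A,e_{n+2}\rangle,\dots,\langle v_A,e_{n+1+k}\rangle\bigr).
\]
It vanishes exactly when $a=0$, $v_A=\pm e_A$ and $L_j=\R e_{n+1+j}$. This is a single point of $X$.

A tangent vector to $Y$ at this point is a skew-symmetric matrix of size $n+1+k$. Its last $k\times k$ block is zero, because $L_j\subset\R^{n+1+j}$.
The derivative of $s'$ lists the remaining independent entries of the matrix, together with $da$. So the zero is nondegenerate.

By \eqref{eq-bdry}, the linear homotopy from $s'$ to $s$ has no zero on $\partial X$. The number of zeros modulo $2$ is invariant under such homotopies. Therefore $s$ has a zero with $|a|<1$.
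\end{proof}

Take $d\mu=dv_g$, and let $(u_B)$ be an orthogonal basis of eigenfunctions. The variational characterization of $\la_{k+A}$ gives
\begin{equation}\label{eq-Ray}
\sum_A\la_{k+A}\int_MG^A(\Phi)^2\,dv_g\le\int_M|d(G\circ\Phi)|^2dv_g=\int_M|dG|_T^2\,f\,dv_g.
\end{equation}
Here $T$ is the image of $d\Phi$, and $|dG|_T$ is the Hilbert--Schmidt norm of the restriction of $dG$ to this $m$-plane. In particular, if $\alpha_A\ge1/\la_{k+A}$ and $G$ takes values in the ellipsoid $\sum_Ay_A^2/\alpha_A=1$, then
\begin{equation}\label{eq-basic}
V\le\int_M|dG|_T^2\,f\,dv_g .
\end{equation}

\subsection{Averaging over the conformal group}
The next lemma compares certain integrals over $M$ with the same integrals over $\Sp^m$.

\begin{lem}\label{lem-av}
Let $Q(x)=\sum_Aq_Ax_A^2$, where $0<q_A\le q_N$ for $A\le N$ and $q_A=q_N$ for $A\ge N$. For every $k$-folding $\Phi$ and every $0<s\le N/2$,
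\begin{equation}\label{eq-av}
\int_MQ(\Phi)^{-s}\,d\tilde v\le\mathcal V_k\int_{\Sp^m}Q^{-s}\,d\omega_m.
\end{equation}
Moreover,
\begin{equation}\label{eq-det}
\int_{\Sp^m}Q^{-N/2}\,d\omega_m=(q_1\cdots q_N)^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
For $|b|<1$, some conformal transformation of the sphere stretches lengths by the factor $\sqrt{1-|b|^2}/(1-\langle b,x\rangle)$. The change of variables formula gives
\begin{equation}\label{eq-Poisson}
\int_{\Sp^l}(t-\langle b,x\rangle)^{-l}\,d\omega_l(x)=(t^2-|b|^2)^{-l/2}\qquad(b\in\R^{l+1},\ |b|<t).
\end{equation}
Together with \eqref{eq-vol}, this shows that for $b\in\R^m$ with $|b|<1$,
\begin{equation}\label{eq-one}
\int_M(1-\langle b,\Phi\rangle)^{-m}d\tilde v\le\frac{\mathcal V_k}{(1-|b|^2)^{m/2}}=\mathcal V_k\int_{\Sp^m}(1-\langle b,x\rangle)^{-m}d\omega_m.
\end{equation}

We may assume $q_N=1$. Then $Q(x)=1-|Dx|^2$ on $\Sp^n$, where $D=\operatorname{diag}(\sqrt{1-q_A})$ has range in $\R^m$ and norm less than $1$.
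Differentiating \eqref{eq-Poisson} with $l=m-1$ at $t=1$, and taking $b=Dx$, we get
\[
Q(x)^{-N/2}=\int_{\Sp^{m-1}}(1-\langle D\theta,x\rangle)^{-m}\,d\omega_{m-1}(\theta).
\]
Averaging \eqref{eq-one} over $b=D\theta$ now proves \eqref{eq-av} for $s=N/2$.
For $s<N/2$, apply this case to the forms $Q+u|x|^2$ and use the beta integral
\begin{equation}\label{eq-beta}
Q^{-s}=C(s,N)\int_0^\infty u^{N/2-s-1}(Q+u)^{-N/2}\,du.
\end{equation}
Finally, \eqref{eq-det} is the volume of $\{Q\le1\}\subset\R^N$ computed in polar coordinates.
\end{proof}

\subsection{Projective maps onto ellipsoids}
Let $\alpha_A$ and $\kappa_A$ be positive numbers, both independent of $A$ for $A\ge N$, such that $\alpha_A\kappa_A\ge\alpha_N\kappa_N$ for all $A$. Put
\begin{equation}\label{eq-proj}
Q(x)=\sum_A\kappa_Ax_A^2,\qquad G^A(x)=\sqrt{\frac{\alpha_A\kappa_A}{Q(x)}}\;x_A.
\end{equation}
Then $G$ is admissible and $\sum_A(G^A)^2/\alpha_A=1$.
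For a fixed $x\in\Sp^n$, the numbers $\kappa_Ax_A^2/Q(x)$ are probability weights. We write $\E[\,\cdot\,]$ for the corresponding average over $A$. Note that $\E[1/\kappa]=1/Q(x)$.

\begin{lem}\label{lem-proj}
For every $m$-plane $T\subset T_x\Sp^n$,
\[
|dG|_T^2\le\E[1/\kappa]\Bigl(\sum_{A=1}^N\alpha_A\kappa_A-2\E[\alpha\kappa]+\E[\alpha]\,\E[\kappa]\Bigr).
\]
\end{lem}

\begin{proof}
We have $|dG(v)|^2=\mathcal B(v)/Q(x)$, where $\mathcal B$ is the quadratic form on $\R^{n+1}$ given by
\[
\mathcal B(v)=\sum_A\alpha_A\kappa_A\bigl(v_A-\tau(v)x_A\bigr)^2,\qquad\tau(v)=\frac1{Q(x)}\sum_A\kappa_Ax_Av_A.
\]
Now $\mathcal B(x)=0$, and $\mathcal B(v)\ge\alpha_N\kappa_N|v|^2$ for $v\perp x$. Hence $\tr_T\mathcal B\le\tr\mathcal B-(n-m)\alpha_N\kappa_N$. Computing in the standard basis,
\[
\tr\mathcal B=\sum_{A=1}^{n+1}\alpha_A\kappa_A-2\E[\alpha\kappa]+\E[\alpha]\,\E[\kappa].\qedhere
\]
\end{proof}

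\section{Proofs for the Neumann eigenvalues}\label{sec-N}
The inequalities to be proved are invariant under scaling of $g$. Each of the first three subsections uses its own normalization.

\subsection{The inequality in \eqref{eq-H}}
For $m\ge3$ we prove a more precise statement, which is needed again in Sect.~\ref{sec-R}.

\begin{prop}\label{prop-H}
Let $m\ge3$. There is a $k$-folding $\Phi$ of $\phi$, with $\Phi^*h_1=fg$, such that
\[
\fH(\la_{k+1},\dots,\la_{k+N})\,V\le m'\int_Mf\,dv_g .
\]
Here $m'\le m$ depends only on $m$ and the ratios of these eigenvalues, and $m'<m$ unless they are all equal.
\end{prop}

\begin{proof}
Scale $g$ so that the harmonic mean is $1$. Set
\[
\alpha_A=\frac1{\la_{k+\min(A,N)}}=1+\ep_A,\qquad h_A=\frac{\ep_A}{N+2\ep_A},\qquad\kappa_A=1-h_A=\frac{N+\ep_A}{N+2\ep_A}.
\]
Then $\sum_{A=1}^N\ep_A=0$ and $\kappa_1\le\dots\le\kappa_N$.
The product $\alpha\kappa=\alpha(m+\alpha)/(m-1+2\alpha)$ increases with $\alpha$, so Lemma \ref{lem-proj} applies. By \eqref{eq-basic}, it suffices to show that $|dG|_T^2\le m'$ everywhere.

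If all $\ep_A$ vanish, then $G(x)=x$ and we take $m'=m$. Otherwise write $\ep_1=a>0$ and $\ep_N=-b$, where $0<b<1$, and put
\[
P_+=\ep_1h_1=\frac{a^2}{N+2a},\qquad P_-=\ep_Nh_N=\frac{b^2}{N-2b},\qquad P=P_++P_-.
\]
The identity $\ep_A=Nh_A+2\ep_Ah_A$ gives
\begin{gather*}
\sum_{A=1}^N\alpha_A\kappa_A=N-\frac{m-1}N\sum_{A=1}^N\ep_Ah_A,\\
-2\E[\alpha\kappa]+\E[\alpha]\,\E[\kappa]=-1-m\E[h]-\E[\ep]\,\E[h].
\end{gather*}
Since every $\ep_Ah_A$ is nonnegative, Lemma \ref{lem-proj} yields
\begin{equation}\label{eq-H1}
|dG|_T^2\le m+\E[1/\kappa]\Bigl\{m\Bigl(\E[\kappa]-\frac1{\E[1/\kappa]}\Bigr)-\E[\ep]\,\E[h]-\frac{m-1}NP\Bigr\}.
\end{equation}
We estimate the first two terms in the braces.

From $(\kappa_N-\kappa_A)(\kappa_A-\kappa_1)\ge0$ we get $\E[\kappa]+\kappa_1\kappa_N\E[1/\kappa]\le\kappa_1+\kappa_N$. With the arithmetic--geometric mean inequality, this gives the Shisha--Mond inequality
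\[
\E[\kappa]-\frac1{\E[1/\kappa]}\le(\sqrt{\kappa_N}-\sqrt{\kappa_1})^2.
\]
Moreover,
\begin{align*}
1-\sqrt{\kappa_1}&=\frac{\sqrt{P_+}}{\sqrt{N+2a}+\sqrt{N+a}}\le\frac{\sqrt{P_+}}{\sqrt{4N+5a}},\\
\sqrt{\kappa_N}-1&=\frac{\sqrt{P_-}}{\sqrt{N-2b}+\sqrt{N-b}}\le\frac{\sqrt{P_-}}{\sqrt{m-1}+\sqrt m}.
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-H2}
m\Bigl(\E[\kappa]-\frac1{\E[1/\kappa]}\Bigr)\le P\Bigl(\frac m{4N+5a}+\frac m{(\sqrt{m-1}+\sqrt m)^2}\Bigr).
\end{equation}

Next, $h$ is a concave function of $\ep\in[-b,a]$. If $\E[\ep]\le0$, then $\E[h]\le0$ by Jensen's inequality, so $-\E[\ep]\,\E[h]\le0$.
If $\E[\ep]>0$, we bound $h$ below by its chord and obtain
\[
-\E[\ep]\,\E[h]\le\frac{\E[\ep]\,(2ab-N\E[\ep])}{(N+2a)(N-2b)}\le\frac{P_+P_-}N.
\]
As $1/P_-\ge N-2$, in both cases we have
\begin{equation}\label{eq-H3}
-\E[\ep]\,\E[h]\le\frac PN\cdot\frac{a^2}{N+2a+(N-2)a^2}\le P\Bigl(\frac m{4N}-\frac m{4N+5a}\Bigr).
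\end{equation}
The last step is equivalent to $4a(4N+5a)\le5m(N+2a+(N-2)a^2)$. This holds because $5m\ge15$, $N\ge4$, and
\begin{align*}
&15\bigl(N+2a+(N-2)a^2\bigr)-4a(4N+5a)\\
&\qquad=N(15-16a+15a^2)+30a-50a^2\ge60-34a+10a^2>0.
\end{align*}

By \eqref{eq-H2} and \eqref{eq-H3}, the expression in braces in \eqref{eq-H1} is at most $-\delta_mP$, where
\[
\delta_m=\frac{3m-4}{4(m+1)}-\frac1{(1+\sqrt{1-1/m})^2}.
\]
This sequence is increasing, and $\delta_3=\frac5{16}-3(5-2\sqrt6)>0.009$. Since $\E[1/\kappa]\ge1/\kappa_N$, we can take $m'=m-\delta_mP/\kappa_N<m$.
\end{proof}

H\"older's inequality and \eqref{eq-vol} give $\int_Mf\,dv_g\le\mathcal V_k^{2/m}V^{1-2/m}$. The infimum over $\phi$ then yields
\begin{equation}\label{eq-H4}
\fH(\la_{k+1},\dots,\la_{k+N})\le\frac{m'}m\Lambda_k,
\end{equation}
which proves \eqref{eq-H} for $m\ge3$.

\subsection{The inequality in \eqref{eq-G}}\label{sec-G}
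Because Lemma \ref{lem-top} is available for every $k$, we can pass to a block of comparable eigenvalues. This uses repeated folding even if one only wants the case $k=0$.

\begin{lem}\label{lem-shift}
Let $l\ge1$ and $k\ge0$. There is $j\ge k$ such that $\la_{j+l}\le4^{l/m}\la_{j+1}$ and
\[
\frac{\fG(\la_{k+1},\dots,\la_{k+l})}{\Lambda_k}\le\frac{\fG(\la_{j+1},\dots,\la_{j+l})}{\Lambda_j},
\]
with strict inequality if $j>k$.
\end{lem}

\begin{proof}
Let $\rho_j$ denote the right-hand side. Then $(\rho_{j+1}/\rho_j)^l=4^{-l/m}\la_{j+l+1}/\la_{j+1}$, which is less than $1$ for large $j$ by Weyl's law. Take the first $j\ge k$ with $\rho_{j+1}\le\rho_j$.
\end{proof}

By the lemma with $l=m$, we may assume $\la_{k+m}\le4\la_{k+1}$. Scale $g$ so that $\la_{k+m}=1$, and use \eqref{eq-proj} with
\[
\kappa_A=\la_{k+\min(A,m)},\qquad\alpha_A=1/\kappa_A\in[1,4].
\]
Put $z=\E[\alpha]=1/Q(x)\in[1,4]$. From $(\alpha_A-1)(4-\alpha_A)\ge0$ we get $z+4\E[\kappa]\le5$. Hence, with $\vartheta=25/32$,
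\[
z\E[\kappa]-1\le\frac{(z-1)(4-z)}4\le\vartheta\,\frac{2(z-1)}{z+1}\le\vartheta\log z,
\]
where we used $(4-z)(z+1)\le25/4$. Lemma \ref{lem-proj} now gives
\[
|dG|_T^2\le z\bigl(m+z\E[\kappa]-1\bigr)\le z(m+\vartheta\log z)\le mz^{1+\vartheta/m}.
\]
We insert this in \eqref{eq-basic}, and apply H\"older's inequality and then Lemma \ref{lem-av}:
\[
V\le m^{m/2}\int_MQ(\Phi)^{-(m+\vartheta)/2}\,d\tilde v\le m^{m/2}\mathcal V_k\int_{\Sp^m}Q^{-(m+\vartheta)/2}\,d\omega_m.
\]
By Jensen's inequality and \eqref{eq-det}, the last integral is at most $(\kappa_1\cdots\kappa_m)^{-(m+\vartheta)/(2N)}$. The infimum over $\phi$ gives
\begin{equation}\label{eq-G1}
\fG(\la_{k+1},\dots,\la_{k+m})^{(m+\vartheta)/(m+1)}\le\Lambda_k.
\end{equation}
In our normalization the geometric mean is at most $1$, and its exponent is less than $1$. This proves \eqref{eq-G}, with strict inequality unless $\la_{k+1}=\la_{k+m}$.

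\subsection{The inequality in \eqref{eq-GG}}\label{sec-GG}
Let $m\ge80$, and define the compact set
\[
K=\Bigl\{\ell\in(0,\infty)^N:\ \prod_{A=1}^N\ell_A=1,\quad\max_A\ell_A\le4^{N/m}\min_A\ell_A\Bigr\}.
\]
On $K$ we have $1\le4^N(\min_A\ell_A)^N$, so $\ell_A\ge1/4$.
By Lemma \ref{lem-shift} with $l=N$ and by scaling, we may assume that $\ell=(\la_{k+1},\dots,\la_{k+N})\in K$. Set
\[
q_A=m\ell_{\min(A,N)}-2>0,\qquad Q(x)=\sum_Aq_Ax_A^2.
\]
For $G(x)=x$, inequality \eqref{eq-Ray} gives
\[
\int_M\bigl(Q(\Phi)+2\bigr)\,dv_g\le m^2\int_Mf\,dv_g.
\]
We combine this with Young's inequality in the form
\[
m^2f\le Q+2(mf)^{m/2}\Bigl(\frac Q{m-2}\Bigr)^{-(m-2)/2}.
\]
(Its version with constant $Q$ is used in \cite{WZ26b}.) With Lemma \ref{lem-av}, we obtain
\begin{equation}\label{eq-GG1}
V\le m^{m/2}\,\mathcal V_k\,I(\ell),\qquad I(\ell):=\int_{\Sp^m}\Bigl(\frac Q{m-2}\Bigr)^{-(m-2)/2}d\omega_m.
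\end{equation}
The infimum over $\phi$ gives $1\le\Lambda_kI(\ell)^{2/m}$. Since $I(1,\dots,1)=1$, the next lemma completes the proof of \eqref{eq-GG}.

\begin{lem}\label{lem-I}
The point $(1,\dots,1)$ is the only maximum point of $I$ on $K$.
\end{lem}

\begin{proof}
In this proof $1\le A\le N$. By \eqref{eq-beta} and \eqref{eq-det}, $I$ is a positive constant times
\[
\int_0^\infty u^{1/2}\prod_A(u+q_A)^{-1/2}\,du.
\]
Take any other point of $K$, and order its coordinates increasingly, so that $\ell_1<1<\ell_N$.
Replacing $(\ell_1,\ell_N)$ by $(e^t\ell_1,e^{-t}\ell_N)$ keeps the point in $K$ for small $t>0$. Since
\[
\frac{\ell_N}{u+q_N}-\frac{\ell_1}{u+q_1}=\frac{(\ell_N-\ell_1)(u-2)}{(u+q_1)(u+q_N)},
\]
the derivative of $I$ at $t=0$ is a positive multiple of
\[
\int_0^\infty(u-2)w(u)\,du,\qquad w(u)=u^{1/2}\prod_A(u+q_A)^{-b_A}.
\]
Here $b_1=b_N=3/2$ and the other $b_A$ equal $1/2$, so $\sum_Ab_A=(m+5)/2$. It suffices to show that this integral is positive.

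Specht's inequality \cite{Spe60} states that if positive numbers have mutual ratios at most $R>1$, then their arithmetic mean is at most $(R-1)R^{1/(R-1)}/(e\log R)$ times their geometric mean.
We may take $R=4.1>4^{N/m}$, for which this factor is $1.274\ldots$. Hence $\sum_A1/\ell_A\le1.28N$.
Also $q_A\ge(m-8)\ell_A\ge0.9\,m\ell_A$, and $2/\ell_1+2/\ell_N\le10$. Therefore
\[
\sum_A\frac{b_A}{q_A}\le\frac{1.28(m+1)+10}{1.8\,m}<\frac{1.35(m+5)}{1.8\,m}=\frac{m+5}2\cdot\frac3{2m}.
\]
Jensen's inequality for the increasing concave function $r\mapsto r/(1+ur)$ then gives
\[
\sum_A\frac{b_A}{u+q_A}<\frac{(m+5)/2}{u+2m/3}\qquad(u\ge0).
\]
This says that $w/w_0$ is strictly increasing, where $w_0(u)=u^{1/2}(u+2m/3)^{-(m+5)/2}$.
By the beta integral, the mean of $u$ with respect to $w_0\,du$ is $\frac{2m}3\cdot\frac{3/2}{m/2}=2$. Consequently,
\[
\int_0^\infty(u-2)w\,du>\frac{w(2)}{w_0(2)}\int_0^\infty(u-2)w_0\,du=0.\qedhere
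\]
\end{proof}

\subsection{Equality in \eqref{eq-H}, \eqref{eq-G} and \eqref{eq-GG}}
Each of the three means is at least $\la_{k+1}$. So $\la_{k+1}=\Lambda_k$ forces equality.

Conversely, equality in \eqref{eq-H} forces $\la_{k+1}=\la_{k+N}$. This follows from \eqref{eq-H4} when $m\ge3$, and from \eqref{eq-means} and \eqref{eq-E} when $m=2$.
Equality in \eqref{eq-G} or \eqref{eq-GG} forces $j=k$ in Lemma \ref{lem-shift}. Then \eqref{eq-G1}, respectively Lemma \ref{lem-I}, shows that the eigenvalues involved are all equal.
In every case $\la_{k+1}=\Lambda_k$.

\section{Proofs for surfaces}\label{sec-S}
In this section $m=2$, and we use a conformal map onto the ellipsoid in place of a projective one.

\subsection{The conformal map onto an ellipsoid}
Let $\alpha_1>\alpha_2>\alpha_3>0$, and let $\mathcal E\subset\R^3$ be the ellipsoid $\sum_{A=1}^3y_A^2/\alpha_A=1$. Put $\alpha_A=\alpha_3$ for $A>3$.
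The conformal parametrization of $\mathcal E$ is due to Jacobi \cite{Jac66}. The property we need is the positivity of the measure in the next lemma.

\begin{lem}\label{lem-ell}
There are an admissible map $G$ with $\sum_A(G^A)^2/\alpha_A=1$, a positive measure $\nu$, and quadratic forms $Q_t$ as in Lemma \ref{lem-av}, such that the function $J=\int Q_t^{-1}\,d\nu(t)$ satisfies
\[
|dG(v)|^2\le J(x)|v|^2\quad(v\in T_x\Sp^n),\qquad\int_{\Sp^2}J\,d\omega_2=\frac{\operatorname{Area}(\mathcal E)}{4\pi}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: coordinates.}
In Steps 1--3, $A\in\{1,2,3\}$. Given $\beta_1>\beta_2>\beta_3$, put $p(u)=\prod_A(u-\alpha_A)$ and $r(v)=\prod_A(v-\beta_A)$.
The first octants of $\mathcal E$ and $\Sp^2$ have the classical elliptic coordinates
\[
y_A^2=\alpha_A\frac{(u_1-\alpha_A)(u_2-\alpha_A)}{p'(\alpha_A)},\qquad x_A^2=\frac{(v_1-\beta_A)(v_2-\beta_A)}{r'(\beta_A)},
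\]
where $u_i\in[\alpha_{i+1},\alpha_i]$ and $v_i\in[\beta_{i+1},\beta_i]$. In these coordinates the metrics are
\begin{equation}\label{eq-Liou}
\frac{u_1-u_2}4\sum_{i=1}^2\frac{u_i\,du_i^2}{|p(u_i)|}\qquad\text{and}\qquad\frac{v_1-v_2}4\sum_{i=1}^2\frac{dv_i^2}{|r(v_i)|}.
\end{equation}
Choose the $\beta_A$ so that
\[
\int_{\beta_{i+1}}^{\beta_i}\frac{dv}{\sqrt{|r(v)|}}=\int_{\alpha_{i+1}}^{\alpha_i}\sqrt{\frac u{|p(u)|}}\,du=:W_i,\qquad i=1,2.
\]
This is possible: the ratio of the two integrals on the left takes every positive value as $\beta_2$ runs through $(\beta_3,\beta_1)$, and a dilation of the $\beta_A$ rescales both integrals.

\emph{Step 2: a self-map of the half-plane.}
On the upper half-plane, consider the Schwarz--Christoffel maps
\[
\zeta(v)=\int_{\beta_2}^v\frac{dt}{\sqrt{-r(t)}},\qquad\xi(u)=\int_{\alpha_2}^u\sqrt{\frac t{-p(t)}}\,dt,
\]
with integrands positive on $(\beta_2,\beta_1)$ and $(\alpha_2,\alpha_1)$, respectively.
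The map $\zeta$ is conformal onto the rectangle $\Pi=(0,W_1)\times(0,W_2)$. It sends $\beta_3,\beta_2,\beta_1,\infty$ to $iW_2,0,W_1,W_1+iW_2$.

The map $\xi$ sends $0,\alpha_3,\alpha_2,\alpha_1$ to $W_0+iW_2,iW_2,0,W_1$, where $W_0=\int_0^{\alpha_3}\sqrt{u/|p(u)|}\,du>0$.
It sends $(-\infty,0)$ and $(\alpha_1,\infty)$ to the vertical rays above $W_0+iW_2$ and $W_1$.
Since $\xi'(u)\sim i/u$ at infinity, we have $W_0=W_1-\pi$.
Thus the image of the real line is a simple curve, and $\xi$ is conformal onto
\[
\Pi\cup\bigl((W_0,W_1)\times(0,\infty)\bigr).
\]

This region contains $\Pi$. Hence $U=\xi^{-1}\circ\zeta$ is a bounded holomorphic map of the upper half-plane into itself.
It extends continuously with real values to $(v_0,\infty)$, where $v_0<\beta_3$ is defined by $\zeta(v_0)=W_0+iW_2$. Moreover,
\begin{equation}\label{eq-ODE}
U(\beta_A)=\alpha_A,\qquad U(v)\,U'(v)^2\,r(v)=p(U(v)).
\end{equation}

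By Nevanlinna's theorem \cite[Chapter II]{Don74}, a holomorphic self-map of the upper half-plane has the form
\[
c+c'v+\int_\R\Bigl(\frac1{t-v}-\frac t{1+t^2}\Bigr)d\nu(t),
\]
with $c\in\R$, $c'\ge0$ and $\nu\ge0$. The measure $\nu$ vanishes on any open interval where the map has real continuous boundary values. As $U$ is bounded, $c'=0$. So for $v,v'>v_0$,
\begin{equation}\label{eq-Pick}
U[v,v']:=\frac{U(v)-U(v')}{v-v'}=\int_{(-\infty,v_0]}\frac{d\nu(t)}{(v-t)(v'-t)}>0,
\end{equation}
where $U[v,v]$ means $U'(v)$.

\emph{Step 3: the map on $\Sp^2$.}
Set $u_i=U(v_i)$ in the first octant, and extend by the coordinate reflections. This defines a homeomorphism $G_0:\Sp^2\to\mathcal E$, namely
\[
G_0^A=\varrho_Ax_A,\qquad\varrho_A=\bigl(c_AU[v_1,\beta_A]\,U[v_2,\beta_A]\bigr)^{1/2},\qquad c_A=\frac{\alpha_Ar'(\beta_A)}{p'(\alpha_A)}>0.
\]
By \eqref{eq-Liou} and \eqref{eq-ODE}, in each open octant $G_0$ pulls the metric of $\mathcal E$ back to $Jh_1$, with $J=U[v_1,v_2]$.
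Analytic arcs are removable for continuous holomorphic maps, so $G_0$ is a conformal diffeomorphism. In particular $\int_{\Sp^2}J\,d\omega_2=\operatorname{Area}(\mathcal E)/(4\pi)$.

Lagrange interpolation at the points $\beta_A$ gives
\[
(v_1-t)(v_2-t)=\sum_{A=1}^3x_A^2\prod_{B\ne A}(\beta_B-t)=:Q_t(x).
\]
For $t\le v_0$, the coefficients of $Q_t$ are positive and the third is the largest. By \eqref{eq-Pick}, $J=\int Q_t^{-1}d\nu(t)$.

We claim that $\varrho_3^2\le J$. The two functions $t\mapsto(\beta_3-t)/(v_i-t)$ are nonincreasing on $(-\infty,v_0]$. Chebyshev's integral inequality for the finite measure $(\beta_3-t)^{-2}d\nu(t)$ gives
\[
U[v_1,\beta_3]\,U[v_2,\beta_3]\le U'(\beta_3)\,U[v_1,v_2].
\]
Dividing the differential equation in \eqref{eq-ODE} by $v-\beta_3$ and letting $v\to\beta_3$ shows that $c_3U'(\beta_3)=1$. This proves the claim.

\emph{Step 4: extension to $\Sp^n$.}
Write $x=(x_1,x_2,x')$ with $x'\in\R^{n-1}$. Evaluate $\varrho_A$, $J$ and $Q_t$ at $(x_1,x_2,|x'|)$, and set
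\[
G(x)=(\varrho_1x_1,\varrho_2x_2,\varrho_3x').
\]
The $\varrho_A$ are positive, smooth and even in each variable on $\Sp^2$, so $G$ is smooth and admissible. It takes values in the required ellipsoid, and the extended forms $Q_t$ are as in Lemma \ref{lem-av}.

For $x'\ne0$, split $T_x\Sp^n$ into the tangent plane of the great $2$-sphere spanned by $e_1,e_2,x'$ and its orthogonal complement.
The differential $dG$ stretches these subspaces by $\sqrt J$ and $\varrho_3$, respectively, and their images are orthogonal. Hence $|dG(v)|^2\le J|v|^2$. By continuity this also holds where $x'=0$.
\end{proof}

\subsection{The inequalities in \eqref{eq-E} and \eqref{eq-ES}}
Choose $\alpha_1>\alpha_2>\alpha_3$ with $\alpha_A\ge1/\la_{k+A}$, and let $G$ be given by Lemma \ref{lem-ell}. Here $d\tilde v=f\,dv_g$. So \eqref{eq-basic} and Lemma \ref{lem-av} with $s=1$ give
\[
V\le2\int_MJ(\Phi)\,d\tilde v\le2\mathcal V_k\int_{\Sp^2}J\,d\omega_2=2\mathcal V_k\,\frac{\operatorname{Area}(\mathcal E)}{4\pi}.
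\]
Letting $\alpha_A\to1/\la_{k+A}$ and taking the infimum over $\phi$ proves \eqref{eq-E}.

For \eqref{eq-ES}, apply Lemma \ref{lem-top} to arc length on $\partial M$ and to the Steklov eigenfunctions. Then
\[
\sigma_{k+A}\int_{\partial M}G^A(\Phi)^2\le\int_M|\nabla G^A(\Phi)|^2.
\]
Hence \eqref{eq-basic} holds with $V(\partial M)$ on the left when $\alpha_A\ge1/\sigma_{k+A}$, and the argument above applies unchanged.

\subsection{Equality in \eqref{eq-E}}\label{sec-sharp}
Let $\mathcal E$ be the ellipsoid $\sum_{A=1}^3a_Ay_A^2=1$, with induced metric $g_{\mathcal E}$.
Its mean curvature is positive, and its outer normal is parallel to $(a_Ay_A)$. Hence $-\Delta_{g_{\mathcal E}}y_A=\psi\,a_Ay_A$ for a smooth function $\psi>0$ that does not depend on $A$.
For the metric $g=\psi g_{\mathcal E}$, each $y_A$ is thus an eigenfunction with eigenvalue $a_A$, and
\[
V(\mathcal E,g)=\sum_{A=1}^3a_A\int_{\mathcal E}y_A^2\,dv_g=\sum_{A=1}^3\int_{\mathcal E}|\nabla y_A|^2\,dv_g=2\operatorname{Area}(\mathcal E).
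\]
This says that $\fE(a_1,a_2,a_3)\,V(\mathcal E,g)=8\pi$.

When $a_1=a_2=a_3$, the metric $g$ is round and $\la_4=3a_1$. By continuity of eigenvalues, $\la_4>a_3$ whenever $a_3/a_1$ is close to $1$. In that case $a_1,a_2,a_3$ are the first three nonzero eigenvalues.
Since every metric on $\Sp^2$ has conformal volume $4\pi$, equality holds in \eqref{eq-E}. This completes the proof of Theorem \ref{thm-surf}, and with it that of Theorem \ref{thm-main}.

If $a_1<a_3$, the isoperimetric inequality in $\R^3$ gives $\fG(a_1,a_2,a_3)>\fE(a_1,a_2,a_3)$. So these metrics also show that \eqref{eq-GG} is false for $m=2$.

\section{Proof of the Reilly inequality in space forms}\label{sec-R}
Let $\phi$ be the given immersion followed by a conformal embedding of $\R^n(c)$ into $\Sp^n$. We use the following known estimate (see \cite{ESI92}, or integrate the identity in \cite[Proposition 2.1]{Che22}): if $\gamma\in\confs$ and $(\gamma\circ\phi)^*h_1=fg$, then
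\begin{equation}\label{eq-ESI}
\int_Mf\,dv_g\le\int_M(c+|\mathbf H|^2)\,dv_g.
\end{equation}

A $0$-folding of $\phi$ is a map of the form $\gamma\circ\phi$. So for $m\ge3$, inequality \eqref{eq-Rei} follows from Proposition \ref{prop-H} and \eqref{eq-ESI}.
For $m=2$, estimate \eqref{eq-ESI} bounds $V_c(M,n,\phi)$, and \eqref{eq-E} gives
\[
\fE(\la_1,\la_2,\la_3)\le\frac2{V(M,g)}\int_M(c+|\mathbf H|^2).
\]
By \eqref{eq-means}, this implies \eqref{eq-Rei}.

In both cases the inequality is strict unless $\la_1=\dots=\la_{m+1}$. Hence equality in \eqref{eq-Rei} implies equality in \eqref{eq-Rei0}. The converse follows from $\la_1\le\fH(\la_1,\dots,\la_{m+1})$. This proves Theorem \ref{thm-Rei}.

\end{document}
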